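\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\cH}{\mathcal H}\newcommand{\cS}{\mathcal S}\newcommand{\cA}{\mathcal A}\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Herm}{Herm}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Hom}{Hom}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Special cycles with coefficients on unitary Shimura varieties}
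\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Kudla's modularity problem for special cycles with coefficients, viewed in the Chow groups of Kuga fibre varieties over unitary Shimura varieties. The CM field and the dimension are arbitrary. Our main result is that the generating series of genus $g$ is a Hermitian quasimodular form whenever the Young diagrams describing the coefficients have fewer than $g$ rows. In particular, these cycles span a finite-dimensional space modulo rational equivalence. For arbitrary coefficients, we obtain the same conclusions after one intersection with the Hodge class.
\end{abstract}

\tableofcontents

\section{Introduction}

Kudla and Millson \cite{KM} showed that the cohomology classes of special cycles on orthogonal and unitary Shimura varieties are Fourier coefficients of modular forms, and Kudla \cite{Ku} asked whether this already holds in the Chow group. For orthogonal groups over $\Q$, the answer is yes, by work of Borcherds \cite{Bor}, Zhang \cite{Zh} and Bruinier--Raum \cite{BR}. For unitary groups over a CM field, Liu \cite{Liu}, building on \cite{YZZ}, settled the case of divisors and reduced the general case to a question of convergence. That question was treated by Xia \cite{Xia} for certain imaginary quadratic fields, and more recently by Raum \cite{Ra}.

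Funke and Millson \cite{FM} extended the cohomological theory, for orthogonal groups, to cycles with coefficients in local systems. In Chow groups much less is known. Even for Heegner cycles over modular curves the question is the subject of recent work \cite{DP,Du}, and I know of no published result with non-trivial coefficients in arbitrary dimension. The usual induction on the codimension has no starting point here, since the modularity of divisors comes from facts about line bundles, while a special divisor with coefficients is a cycle of high codimension on a Kuga fibre variety. In this paper we show that for a large class of coefficients, the relations among divisors with \emph{trivial} coefficients are enough.

Let $E$ be a CM field, and let $V$ be a Hermitian space over $E$ that has signature $(n,1)$ at one archimedean place and is positive definite at the others. Let $X$ be an associated ball quotient. It carries an abelian scheme $A$ with $H_1=V$, and we also fix a CM abelian variety $A_0$ with $H_1=E$. A tuple $x=(x_1,\dots,x_g)\in V^g$ with totally positive definite span cuts out a subvariety of $X$, over which each linear combination $xv$, $v\in E^g$, becomes a quasi-homomorphism $A_0\to A$. It thereby defines a divisor class on $\cA=A_0\times A^\vee$ over that subvariety. Taking products of $l$ such classes, we attach to each tensor $w\in(E^g)^{\otimes l}$ a cycle
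\[ Z(x,w)\in \CH^{g+l}(\cA^l), \]
cf.\ Definition \ref{def:cycle}. For a Schwartz function $\varphi$, we sum over the tuples with Gram matrix $T$ and form the generating series
\[ \Theta(\varphi,w)=\sum_{T\ge 0} Z(T,\varphi,w)\,q^T . \]

The coefficients that we treat are those in the subspace
\begin{equation}\label{eq:W}
W=\sum_{h} h^{\otimes l}\ \subset\ (E^g)^{\otimes l},
\end{equation}
where $h$ runs over the $E$-hyperplanes of $E^g$, and tensor products are taken over $\Q$. If $l<g$, then $W$ contains every tensor. If $g\ge2$, it contains the symmetric tensors of every degree. In general, $W_\C$ is the sum of those constituents for $\prod_{E\hookrightarrow\C}\GL_g$ whose Young diagram at each embedding has fewer than $g$ rows.

Theta series with non-harmonic polynomial coefficients are only quasimodular, so this is the appropriate notion here. Let $G=\mathrm{SU}(g,g)$. We call a function \emph{quasimodular} if it has the form $\langle \mathbf F,r\rangle$, where $\mathbf F$ is a holomorphic modular form of scalar weight with values in the dual of an algebraic representation $R$ of $G$, and $r\in R$ is fixed by the unipotent radical of the Siegel parabolic. For $\SL_2$, this is the familiar description of quasimodular forms by vector-valued ones.

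\begin{mainthm}[see Theorem \ref{thm:main}]
Let $g\ge2$ and $l\ge0$, and fix $\varphi$. As $T$ and $w\in W$ vary, the cycles $Z(T,\varphi,w)$ span a finite-dimensional subspace of $\CH^{g+l}(\cA^l)_\C$. For each $w\in W$, the series $\Theta(\varphi,w)$ converges absolutely and is quasimodular.
\end{mainthm}

This falls short of the full problem, because it excludes diagrams with exactly $g$ rows, and in particular divisors with non-trivial coefficients. For those we prove the statement only after multiplying by the Hodge class (Corollary \ref{cor:hodge}).

The proof runs as follows. If $w\in h^{\otimes l}$, then summing over the one remaining vector of $x$ does not affect the coefficient, and Liu's theorem shows that the Fourier--Jacobi coefficients along $h$ are Jacobi forms. So in each direction some components of the series have a modular property, while about the other components we know nothing.

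The first step is to deduce convergence from this partial information. We bound the Fourier coefficients of size $N$ by those of size $N/2$, with a loss of $e^{o(N)}$. The idea of bounding coefficients recursively, by playing Jacobi forms against reduction theory, is due to Pollack \cite{Po}. Here a coefficient is determined only after looking along many hyperplanes, and very elongated matrices $T$ cannot be reduced. We show that such matrices matter only on a small part of the torus on which the Jacobi form lives, and we discard that part by using an $L^p$ mean with $p$ of order $1/N$. This can be seen as a quantitative form of averaging the order function of a Jacobi form, as in \cite{GSZ}.

The second step is algebraic. Each space $h^{\otimes l}$ is fixed by one root subgroup of the opposite unipotent radical. We show that this forces the whole radical to act by polynomials, which gives quasimodularity.

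\subsection*{Notation}
\begin{itemize}
\item $F$ is the maximal totally real subfield of $E$, of degree $d$, with finite adeles $\A_f$ and norm $\Nm$ to $\Q$. We fix a CM type $\Phi=\{\sigma_1,\dots,\sigma_d\}$, so that $E_\R=\C^\Phi$, and write $|\cdot|$ for the Euclidean norm on $E_\R^j$.
\item $e(z)=e^{2\pi i z}$, and $\psi$ is the character of $\A_f$ with $\psi(\beta)=e(-\mathrm{Tr}_{F/\Q}\beta)$ for $\beta\in F$.
\item For $T\in\Herm_g(E)$ we put $T[a]=a^*Ta$. We write $T\ge0$ if $T$ is totally positive semidefinite, and in that case set
\[ \|T\|=\sum_{\sigma\in\Phi}\tr T^\sigma,\qquad T\{v\}=\sum_{\sigma\in\Phi}T^\sigma[v_\sigma]\ \le\ \|T\|\,|v|^2\qquad (v\in E_\R^g). \]
\item $h_0=E^{g-1}\times 0\subset E^g$. Varieties are over $\C$, and Chow groups have rational coefficients.
\end{itemize}

\section{Ball quotients and special cycles with coefficients}

Let $V$ be a right $E$-vector space of dimension $k=n+1$, with a Hermitian form that is antilinear in the first variable. We assume that it has signature $(n,1)$ at $\sigma_1$ and is positive definite at the other $\sigma_i$. Let $D$ be the space of negative lines in $V_{\sigma_1}$. Fix an $O_E$-lattice $\Lambda\subset V$ and a compact open subgroup $K\subset \mathrm U(V)(\A_f)$ preserving it, such that $\Gamma=K\cap \mathrm U(V)(F)$ is neat. Put $X=\Gamma\backslash D$. If $\cL$ is the tautological line bundle on $X$, we set $c_\cL=c_1(\cL^\vee)$, the negative of the Hodge class.

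For $z\in D$, give $V\otimes_\Q\R=\bigoplus_{\sigma\in\Phi} V_\sigma$ the complex structure that is $-i$ on $z$, and $i$ on $z^\perp$ and on the other $V_\sigma$. The quotients by $\Lambda$ form an abelian scheme $A\to X$. Let $A_0=E_\R/O_E$ and $\cA=A_0\times A^\vee$, and let $\cA^l$ be the $l$-fold fibre power over $X$.

Suppose $V_0\subset V$ is a totally positive definite subspace, possibly zero. Let $\Gamma_{V_0}$ be its pointwise stabilizer in $\Gamma$, and let $X_{V_0}$ be the ball quotient attached to $V_0^\perp$ and $\Gamma_{V_0}$. There is a finite map $j\colon X_{V_0}\to X$, and we use the same letter for its base changes. For $y\in V_0$, the map $a\mapsto ya$ defines a quasi-homomorphism $A_0\to A$ over $X_{V_0}$. Pulling back the first Chern class of the Poincar\'e bundle gives a class
\[ \ell(y)\in\CH^1(\cA\times_X X_{V_0}), \]
which is $\Q$-linear in $y$.

\begin{definition}\label{def:cycle}
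For $x\in V^g$, let $V_x=xE^g$ and $T(x)=((x_i,x_j))_{i,j}$. If $V_x$ is totally positive definite, set
\[ Z(x,v_1\otimes\dots\otimes v_l)=j_*\Big(c_\cL^{\,g-\dim V_x}\prod_{i=1}^l \mathrm{pr}_i^*\,\ell(xv_i)\Big)\in\CH^{g+l}(\cA^l), \]
and extend linearly to $(E^g)^{\otimes l}$. Otherwise set $Z(x,w)=0$. For $\varphi$ in the space $\cS$ of $K$-invariant Schwartz functions on $V(\A_f)^g$, put
\[ Z(T,\varphi,w)=\sum_{x\in\Gamma\backslash V^g,\ T(x)=T}\varphi(x)\,Z(x,w). \]
\end{definition}

As in the case $l=0$, the sum is finite, and it vanishes unless $T\ge0$.

Let $G$ be the special unitary group over $F$ of the skew-Hermitian form $\left(\begin{smallmatrix}0&1_g\\-1_g&0\end{smallmatrix}\right)$. For $b\in\Herm_g(E)$, and $a\in\GL_g(E)$ with $\det a\in F^\times$, we write
\[ m(a)=\begin{pmatrix}a&0\\0&a^{*-1}\end{pmatrix},\qquad n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad n^-(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix}. \]
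The elements $m(a)n(b)$ make up the Siegel parabolic $P(F)$, and the $n^-(b)$ make up the opposite unipotent radical $U^-(F)$. We embed $\SL_2$ in $G$ using the coordinates $g$ and $2g$.

Let $\cH$ be the product over $\Phi$ of the Hermitian upper half-spaces of degree $g$. For $Z\in\cH$ and $\gamma=\left(\begin{smallmatrix}*&*\\C&C'\end{smallmatrix}\right)\in G(F)$, we put
\[ q^T=e\Big(\sum_\sigma\tr T^\sigma Z_\sigma\Big),\qquad (f|\gamma)(Z)=\prod_\sigma\det(C^\sigma Z_\sigma+C'^\sigma)^{-k}f(\gamma Z). \]
The group $G(\A_f)$ acts smoothly on $\cS$ by the Weil representation $\omega$, and
\begin{equation}\label{eq:weil}
\omega(n(b))\varphi(x)=\psi(\tr T(x)b)\,\varphi(x),\qquad \omega(m(a))\varphi(x)=\Nm(\det a)^{-k}\varphi(xa).
\end{equation}
Here $b$ may be adelic, while $a$ is rational.

From now on $g\ge2$, and $W$ is as in \eqref{eq:W}. The next definition records everything that we shall use about the cycles.

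\begin{definition}\label{def:adm}
A system of complex numbers $c(T,\varphi,w)$, indexed by $T\ge0$, $\C$-linear in $\varphi\in\cS$ and $\Q$-linear in $w\in W$, is \emph{admissible} if:
\begin{enumerate}
\item[(i)] $c(T,\omega(n(b))\varphi,w)=\psi(\tr Tb)\,c(T,\varphi,w)$ for all adelic $b$;
\item[(ii)] $c(T,\omega(m(a))\varphi,w)=\Nm(\det a)^{-k}\,c(T[a],\varphi,a^{-1}w)$ for all rational $a$;
\item[(iii)] for $w\in h_0^{\otimes l}$ and $t\in\Herm_{g-1}(E)$, the series
\[ \Theta_t(\varphi,w)=\sum_{T|_{h_0}=t}c(T,\varphi,w)\,q^T \]
converges absolutely on $\cH$, and $\Theta_t(\omega(\gamma)\varphi,w)|\gamma=\Theta_t(\varphi,w)$ for all $\gamma\in\SL_2(F)$.
\end{enumerate}
\end{definition}

By (i), the matrices $T$ with $c(T,\varphi,w)\ne0$ lie in a lattice that depends only on $\varphi$.

\begin{theorem}[{Liu, \cite[Theorem 3.5]{Liu}}]\label{thm:liu}
Consider the construction above for genus $1$, $l=0$ and $n\ge1$. After any linear functional on $\CH^1(X)_\C$ is applied, the series $\Theta(\varphi)=\sum_T Z(T,\varphi)q^T$ converges absolutely, and $\Theta(\omega(\gamma)\varphi)|\gamma=\Theta(\varphi)$ for all $\gamma\in\SL_2(F)$.
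\end{theorem}

This is Liu's statement, restricted to one geometric component and to the subgroup $\SL_2\subset\mathrm U(1,1)$.

\begin{proposition}\label{prop:adm}
For every linear functional $\rho$ on $\CH^{g+l}(\cA^l)_\C$, the system $\rho(Z(T,\varphi,w))$ is admissible.
\end{proposition}

\begin{proof}
Properties (i) and (ii) follow from \eqref{eq:weil}, together with the identities $T(xa)=T(x)[a]$ and $Z(xa,a^{-1}w)=Z(x,w)$.

For (iii) we follow Zhang \cite{Zh}. Write $x=(x',y)$ with $x'\in V^{g-1}$. Only finitely many $\Gamma$-orbits of $x'$ with $T(x')=t$ contribute, so we fix one and put $V_0=V_{x'}$. The vector $y=y_0+y_1$ then runs over $V_0\oplus V_0^\perp$, with $y_1$ taken modulo $\Gamma_{V_0}$. We have
\[ T(x',y)=T(x',y_0)+\mathrm{diag}\big(0,\dots,0,(y_1,y_1)\big). \]
Since $w\in h_0^{\otimes l}$, the products of classes $\ell(xv_i)$ in Definition \ref{def:cycle} involve only $x'$. They are therefore restricted from one class $\ell(x',w)$ over $X_{V_0}$. By the projection formula,
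\[ Z((x',y),w)=j_*\big(\ell(x',w)\cdot c_\cL^{\,g-1-\dim V_0}\cdot Z'(y_1)\big), \]
where $Z'(y_1)\in\CH^1(X_{V_0})$ is the cycle of genus $1$ with $l=0$ for the space $V_0^\perp$. If $X_{V_0}$ is a point, this vanishes.

Otherwise, write $\varphi(x',\cdot)$ as a finite sum of products $\varphi_0\otimes\varphi_1$ on $V_0(\A_f)\oplus V_0^\perp(\A_f)$. The subgroup $\SL_2$ acts only on the variable $y$, through the tensor product of the Weil representations of $V_0$ and $V_0^\perp$. The contribution of $\varphi_0\otimes\varphi_1$ is the product of two series. The first is the Jacobi theta series $\sum_{y_0}\varphi_0(y_0)q^{T(x',y_0)}$, which satisfies the required transformation law in weight $\dim V_0$, by Poisson summation. The second is a linear functional applied to the series of Theorem \ref{thm:liu} for $X_{V_0}$, and it satisfies the law in weight $k-\dim V_0$.
\end{proof}

\section{Formal series with some modular components}

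Throughout this section, $c$ is an admissible system. Fix a basis $\{w_i\}$ of $W$, and set
\[ B_\varphi(N)=\max\big\{\,|c(T,\varphi,w_i)|\ :\ \|T\|\le N,\ \text{all } i\,\big\}. \]
No constant below depends on $c$. This uniformity will give finite-dimensionality.

\subsection{Means of Jacobi forms}

Fix $w\in h_0^{\otimes l}$ and $t\ge0$. For $\tau=x+iy$ in the product $\mathfrak H^d$ of upper half-planes, and $\lambda,\mu\in E_\R^{g-1}$, define
\begin{equation}\label{eq:f}
f_\varphi(\tau,\lambda,\mu)=\sum_{T=\left(\begin{smallmatrix}t&r\\r^*&\nu\end{smallmatrix}\right)}c(T,\varphi,w)\;e\Big(\sum_\sigma \big(T^\sigma[(\lambda_\sigma,1)]\,\tau_\sigma+2\,\mathrm{Re}\,(r_\sigma^*\mu_\sigma)\big)\Big),
\end{equation}
where $(\lambda,1)$ is read as a column vector. To relate this to $\Theta_t$, write $Z=\left(\begin{smallmatrix}Z'&z\\z'&\tau\end{smallmatrix}\right)$. Then $\Theta_t(\varphi,w)=e(\sum_\sigma\tr t^\sigma Z'_\sigma)\,\phi(\tau,z,z')$, where $\phi$ is holomorphic for all $z$ and $z'$. In the real coordinates $z=\lambda\tau+\mu$, $z'=\lambda^*\tau+\mu^*$, we have
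\begin{equation}\label{eq:fphi}
f_\varphi(\tau,\lambda,\mu)=e\Big(\sum_\sigma t^\sigma[\lambda_\sigma]\tau_\sigma\Big)\,\phi(\tau,z,z').
\end{equation}
We write $\Nm(y)=\prod_\sigma y_\sigma$, and $\Delta=\sum_\sigma y_\sigma^2(\partial_{x_\sigma}^2+\partial_{y_\sigma}^2)$.

\begin{lemma}\label{lem:mean}
The function $|f_\varphi|$ is periodic in $(\lambda,\mu)$ for a lattice in $(E^{g-1})^2$ that depends only on $\varphi$. For $p>0$, let
\[ J_\varphi(\tau)=\Nm(y)^{kp/2}\cdot\big(\text{mean value of }|f_\varphi(\tau,\cdot,\cdot)|^p\big). \]
Then $J_{\omega(\gamma)\varphi}(\gamma\tau)=J_\varphi(\tau)$ for all $\gamma\in\SL_2(F)$. Unless $J_\varphi=0$, we have $\Delta\log J_\varphi\ge-dkp/2$ in the sense of distributions.
\end{lemma}

\begin{proof}
Periodicity in $\mu$ holds because $r$ lies in a lattice. For periodicity in $\lambda$, apply (ii) to $a=\left(\begin{smallmatrix}1&\lambda_0\\0&1\end{smallmatrix}\right)$, where $\lambda_0$ is so divisible that $m(a)$ fixes $\varphi$. This matrix fixes $w$ and $t$, and the substitution $T\mapsto T[a]$ shows that replacing $\lambda$ by $\lambda+\lambda_0$ multiplies $f_\varphi$ by a number of absolute value one.

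Let $\gamma\in\SL_2(F)$ have bottom row $(c',d')$. At each place it sends $(Z',z,z',\tau)$ to
\[ \Big(Z'-\frac{c'zz'}{c'\tau+d'},\ \frac{z}{c'\tau+d'},\ \frac{z'}{c'\tau+d'},\ \gamma\tau\Big). \]
The new real coordinates are $(\lambda_1,\mu_1)=(\lambda,\mu)\gamma^{-1}$, and
\[ \mathrm{Im}\,\frac{c'\,z'tz}{c'\tau+d'}=t[\lambda]\,\mathrm{Im}\,\tau-t[\lambda_1]\,\mathrm{Im}\,\gamma\tau . \]
Hence (iii) and \eqref{eq:fphi} give
\begin{equation}\label{eq:trans}
|f_{\omega(\gamma)\varphi}(\gamma\tau,\lambda_1,\mu_1)|=\prod_\sigma|c'^\sigma\tau_\sigma+d'^\sigma|^k\cdot|f_\varphi(\tau,\lambda,\mu)|.
\end{equation}
This proves the invariance of $J$, since a linear substitution does not change mean values.

Finally, $f_\varphi$ is holomorphic in $\tau$ for fixed $(\lambda,\mu)$. So the logarithm of the mean of $|f_\varphi|^p$ is plurisubharmonic, and we conclude using $\Delta\log\Nm(y)=-d$.
\end{proof}

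\begin{lemma}\label{lem:moore}
Let $\Gamma_2\subset\SL_g(O_E)$ have finite index, and let $\eta>0$. For almost every $\lambda\in E_\R^{g-1}$ there is a matrix $u\in\Gamma_2$, each of whose columns $(v',\alpha)\in E^{g-1}\times E$ satisfies $|v'-\lambda\alpha|<\eta$.
\end{lemma}

\begin{proof}
The group $\SL_g(E_\R)$ acts transitively on the space of surjections $E_\R^g\to E_\R^{g-1}$, and the stabilizers are closed and non-compact. By Moore's theorem \cite{Mo}, a closed non-compact subgroup acts ergodically on the quotient by the irreducible lattice $\Gamma_2$. Equivalently, $\Gamma_2$ acts ergodically on the space of surjections. Thus almost every orbit $\pi\Gamma_2$ is dense, and in particular accumulates at $0$. This last property is unchanged if $\pi$ is multiplied on the left by $\GL_{g-1}(E_\R)$. So it holds for $\pi=(1_{g-1},-\lambda)$, for almost every $\lambda$.
\end{proof}

\subsection{The growth estimate}

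\begin{proposition}\label{prop:key}
Fix $\varphi\in\cS$ and $w\in h_0^{\otimes l}$. There are finitely many functions $\varphi_j\in\omega(\SL_2(F))\varphi$ with the following property. For all $\varepsilon_0,\delta>0$ there is an $N_0$, independent of $c$, such that
\[ |c(T,\varphi,w)|\le e^{\varepsilon_0N}\max_jB_{\varphi_j}(\delta N)\qquad\text{whenever } N\ge N_0 \text{ and }\|T\|\le N . \]
\end{proposition}

\begin{proof}
Let $\Gamma_1\subset\SL_2(O_F)$ be a torsion-free congruence subgroup fixing $\varphi$. Choose $\gamma_1=1,\gamma_2,\ldots\in\SL_2(F)$ such that the points $\gamma_j^{-1}\infty$ represent its cusps, and put $\varphi_j=\omega(\gamma_j)\varphi$. Removing horoball neighbourhoods of the cusps, we exhaust $\Gamma_1\backslash\mathfrak H^d$ by compact domains $\Omega_Y$ with smooth boundary, for $Y$ large. By Dirichlet's unit theorem, we may arrange that every point of $\partial\Omega_Y$ has a representative
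\begin{equation}\label{eq:bdry}
\gamma_j^{-1}\tau\qquad\text{with}\quad Y\le y_\sigma\le C_0Y\ \text{ for all }\sigma,
\end{equation}
where $C_0$ does not depend on $Y$. Let $\Gamma_2\subset\SL_g(O_E)$ be a subgroup of finite index such that $m(\Gamma_2)$ fixes all $\varphi_j$. We also fix a common period lattice for the $|f_{\varphi_j}|$, and let $\lambda$ range over a bounded fundamental domain.

Fix $t$ with $\|t\|\le N$. Put $\kappa=\varepsilon_0/4\pi$ and $B'=\max_jB_{\varphi_j}(\delta N)$, and let
\[ M=\max\big\{\,|f_{\varphi_j}(\tau,\lambda,\mu)|\ :\ \text{all } j,\lambda,\mu,\ \text{and } y_\sigma=\kappa\text{ for all }\sigma\,\big\}. \]
By periodicity and \eqref{eq:trans}, this maximum is attained with $x$ in a fixed compact set. For fixed $\lambda$, distinct $T$ give distinct characters of $(x,\mu)$ in \eqref{eq:f}. Taking mean values gives
\begin{equation}\label{eq:coef}
|c(T,\varphi_j,w)|\le M\,e^{2\pi\kappa\,T\{(\lambda,1)\}}\qquad\text{for all }\lambda\text{ and all }T\text{ with }T|_{h_0}=t.
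\end{equation}
For $\lambda=0$ and $\|T\|\le N$, the right side is at most $Me^{\varepsilon_0N/2}$. So it suffices to prove
\begin{equation}\label{eq:goal}
M\le e^{\varepsilon_0N/2}B'
\end{equation}
for large $N$, uniformly in $t$. We use Lemma \ref{lem:mean} with
\[ p=\frac1{\varepsilon N}, \]
where $\varepsilon\in(0,1)$ is chosen in Step 1, and $N$ is so large that $p\le1$.

\medskip\noindent\emph{Step 1: the maximum is controlled by the mean.}
Suppose that $M$ is attained at $(j,\tau,\lambda_0,\mu_0)$. Regard $(z,z')$ as a point of $\C^{d_1}$, where $d_1=2d(g-1)$, so that $\lambda=(z-z'^*)/2i\kappa$. The function $t\{\lambda\}-t\{\lambda-\lambda_0\}$ is real affine, hence pluriharmonic. By \eqref{eq:fphi}, it follows that
\[ |f_{\varphi_j}|^p\,\exp\big(2\pi\kappa p\,t\{\lambda-\lambda_0\}\big) \]
is plurisubharmonic in $(z,z')$. On the ball of radius $\sqrt\varepsilon$ about our point we have $|\lambda-\lambda_0|\le\sqrt\varepsilon/\kappa$, so the exponential factor is at most $e^{2\pi/\kappa}$. This ball meets a bounded number of fundamental domains of the period lattice. The sub-mean value inequality therefore gives
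\begin{equation}\label{eq:step1}
M^p\le C_1\varepsilon^{-d_1}\,\kappa^{-dkp/2}\,J_\varphi(\gamma_j^{-1}\tau),
\end{equation}
where $C_1\ge1$ depends only on $\kappa$ and the $\varphi_j$. We now fix $\varepsilon$ so small that
\begin{equation}\label{eq:eps}
\varepsilon\log(4C_1\varepsilon^{-d_1})\le\varepsilon_0/2,
\end{equation}
and put $\theta=\varepsilon^{d_1}/8C_1$.

\medskip\noindent\emph{Step 2: reduction, for most $\lambda$.}
Choose $\eta$ with $2g\eta^2\le\delta/2$. By Lemma \ref{lem:moore}, there is a finite set $\mathcal U\subset\Gamma_2$ that contains a matrix $u$ as in that lemma for all $\lambda$ outside a set of relative measure $\theta$. Call these $\lambda$ \emph{good}. A column of such a $u$ can be written as
\[ v=(\lambda,1)\alpha+(v'-\lambda\alpha,0), \]
so that $T\{v\}\le2|\alpha|^2\,T\{(\lambda,1)\}+2\eta^2N$ whenever $T|_{h_0}=t$. Sum over the columns. We find a number $s>0$, depending only on $\mathcal U$ and $\delta$, such that $T\{(\lambda,1)\}\le sN$ implies $\|T[u]\|\le\delta N$. By (ii), we have $c(T,\varphi_j,w)=c(T[u],\varphi_j,u^{-1}w)$. Hence
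\begin{equation}\label{eq:step2}
\lambda\text{ good and }T\{(\lambda,1)\}\le sN\quad\Longrightarrow\quad|c(T,\varphi_j,w)|\le C_2B',
\end{equation}
where $C_2\ge1$ depends only on $\mathcal U$ and $w$.

\medskip\noindent\emph{Step 3: the mean near the cusps.}
Choose $Y=\kappa+1+Y'$ with $Y'$ so large that $e^{-2\pi Y's/\varepsilon}\le\theta$, and that $\Omega_Y$ contains the images of all points $\gamma_j^{-1}\tau$ with $y_\sigma=\kappa$ for every $\sigma$.

The matrices $T$ in \eqref{eq:f} lie in a fixed lattice, and satisfy
\[ \|T\|\le N+2|\lambda|^2N+2\,T\{(\lambda,1)\}. \]
Thus $\sum_Te^{-2\pi T\{(\lambda,1)\}}\le Q(N)$ for a polynomial $Q$ that is independent of $t$ and $\lambda$.

Suppose that $y_\sigma\ge Y$ for all $\sigma$. Then \eqref{eq:coef} gives $|f_{\varphi_j}|\le Q(N)M$ for every $\lambda$. For good $\lambda$, we use \eqref{eq:step2} on the terms with $T\{(\lambda,1)\}\le sN$, and \eqref{eq:coef} on the others, to get
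\[ |f_{\varphi_j}|\le Q(N)\big(C_2B'+e^{-2\pi Y'sN}M\big). \]
Raise these bounds to the power $p\le1$ and take the mean. By \eqref{eq:bdry},
\begin{equation}\label{eq:step3}
\max_{\partial\Omega_Y}J_\varphi\le\big((C_0Y)^{dk/2}C_2\,Q(N)\big)^p\,\big(B'^p+2\theta M^p\big).
\end{equation}

\medskip\noindent\emph{Step 4: the maximum principle.}
Let $\beta$ solve $\Delta\beta=-1$ on $\Omega_Y$, with $\beta=0$ on the boundary. By Lemma \ref{lem:mean}, the function $\log J_\varphi-(dkp/2)\beta$ is subharmonic. Hence
\begin{equation}\label{eq:step4}
\max_{\Omega_Y}J_\varphi\le e^{(dkp/2)\max\beta}\,\max_{\partial\Omega_Y}J_\varphi .
\end{equation}

We now combine \eqref{eq:step1}, \eqref{eq:step4} and \eqref{eq:step3}. Apart from $M$ and $B'$, every quantity that is raised to the power $p$ grows at most polynomially in $N$. Since $p=1/\varepsilon N$, the product of these factors tends to $1$. So for large $N$,
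\[ M^p\le2C_1\varepsilon^{-d_1}\big(B'^p+2\theta M^p\big)=2C_1\varepsilon^{-d_1}B'^p+\tfrac12M^p . \]
Therefore $M\le(4C_1\varepsilon^{-d_1})^{\varepsilon N}B'$, and \eqref{eq:goal} follows from \eqref{eq:eps}.
\end{proof}

\begin{theorem}\label{thm:conv}
Fix $\varphi\in\cS$.
\begin{enumerate}
\item[(a)] For every admissible $c$ and every $w\in W$, the series $\sum_Tc(T,\varphi,w)q^T$ converges absolutely and locally uniformly on $\cH$.
\item[(b)] There are finitely many triples $(T',\varphi',w')$ such that any admissible $c$ vanishing on them satisfies $c(T,\varphi,w)=0$ for all $T$ and all $w\in W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K_\varphi\subset G(\A_f)$ be a compact open subgroup fixing $\varphi$. The set $P(F)\backslash G(\A_f)/K_\varphi$ is finite, because $P(\A_f)\backslash G(\A_f)$ is compact and linear algebraic groups have finite class numbers \cite{Bo}. Let $g_1=1,g_2,\dots$ be representatives, and set
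\[ B(N)=\max_iB_{\omega(g_i)\varphi}(N). \]
By (i) and (ii), each $\varphi'\in\omega(G(\A_f))\varphi$ has a constant $C$ with
\begin{equation}\label{eq:orbit}
B_{\varphi'}(N)\le C\,B(CN)\qquad\text{for all }N.
\end{equation}

The group $\SL_g(E)$ is transitive on hyperplanes. So each basis vector $w_i$ is a finite sum of vectors $a^{-1}w$, with $a\in\SL_g(E)$ and $w\in h_0^{\otimes l}$. By (ii),
\[ c(T,\varphi',a^{-1}w)=c(T[a^{-1}],\omega(m(a))\varphi',w). \]
Apply Proposition \ref{prop:key} to the finitely many pairs $(\omega(m(a)g_i)\varphi,w)$ that arise, and then apply \eqref{eq:orbit} to the resulting functions $\varphi_j$. These functions do not depend on $\varepsilon_0$ or $\delta$. We thus obtain a constant $C$, also independent of $\varepsilon_0$ and $\delta$, such that
\[ B(N)\le C\,e^{C\varepsilon_0N}B(C\delta N)\qquad\text{for all large }N. \]
Given $\varepsilon>0$, take $\varepsilon_0=\varepsilon/2C$ and $\delta=1/2C$. Then there is an $N_1$, independent of $c$, such that $B(N)\le e^{\varepsilon N}B(N/2)$ for $N\ge N_1$. Iterating gives
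\[ B(N)\le e^{2\varepsilon N}B(N_1)\qquad\text{for all }N . \]

On a compact subset of $\cH$ we have $|q^T|\le e^{-c_0\|T\|}$ for some $c_0>0$, so (a) follows by taking $\varepsilon$ small. Part (b) follows because $B(N_1)$ involves only finitely many triples.
\end{proof}

\subsection{The action of the opposite unipotent radical}

\begin{proposition}\label{prop:poly}
Let $\mathcal F$ be a complex representation of the abstract group $G(F)$. Suppose that $w\mapsto\Theta_w$ is a $\Q$-linear map $W\to\mathcal F$ such that
\[ n(b)\Theta_w=\Theta_w,\qquad m(a)\Theta_w=\Theta_{aw}, \]
and that $\SL_2(F)$ fixes $\Theta_w$ for all $w\in h_0^{\otimes l}$. Then the $\Theta_w$ generate a finite-dimensional algebraic representation $R$ of $\mathrm{Res}_{F/\Q}G$.
\end{proposition}

\begin{proof}
For $0\ne\xi\in E^g$, let $h_\xi=\{v\in E^g:\xi^*v=0\}$. We have
\[ m(a)\,n^-(b)\,m(a)^{-1}=n^-(a^{*-1}ba^{-1}). \]
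Conjugating the lower unipotent subgroup of $\SL_2(F)$, we see that
\begin{equation}\label{eq:root}
n^-(\beta\xi\xi^*)\,\Theta_w=\Theta_w\qquad\text{for all }\beta\in F\text{ and }w\in h_\xi^{\otimes l}.
\end{equation}

Let $\mathfrak a$ be the augmentation ideal of the commutative ring $\C[U^-(F)]$. For an element $\zeta$ of this ring, put
\[ W_\zeta=\{w\in W:\zeta\Theta_w=0\}. \]
We claim that if $W_\zeta$ has codimension at most $i$ in $W$, then $\mathfrak a^i\zeta\,\Theta_w=0$ for all $w\in W$.

We use induction on $i$, and may assume $W_\zeta\ne W$. View $E^g$ as an affine space over $\Q$. The condition $h_\xi^{\otimes l}\subset W_\zeta$ is Zariski closed in $\xi$, and by \eqref{eq:W} it fails for some $\xi$. So it fails on a dense open set. A $\Q$-linear functional on $\Herm_g(E)$ that kills $\beta\xi\xi^*$ for all $\beta\in F$ and all $\xi$ in this open set kills it for every $\xi$, and is therefore zero. Hence any $b\in\Herm_g(E)$ is a finite sum of matrices $b_j=\beta_j\xi_j\xi_j^*$ with $h_{\xi_j}^{\otimes l}\not\subset W_\zeta$.

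The element $n^-(b)-1$ lies in the ideal generated by the $n^-(b_j)-1$. Put $\zeta_j=(n^-(b_j)-1)\zeta$. By commutativity and \eqref{eq:root},
\[ W_{\zeta_j}\supset W_\zeta+h_{\xi_j}^{\otimes l}\supsetneq W_\zeta . \]
The induction hypothesis gives $\mathfrak a^{i-1}\zeta_j\Theta_w=0$ for all $j$ and $w$. This proves the claim.

Taking $\zeta=1$, we find that all finite differences of order $\dim W$ of the map $b\mapsto n^-(b)\Theta_w$ vanish. It is thus a polynomial map on the $\Q$-vector space $\Herm_g(E)$. Consequently, on the rational points of the big cell $U^-P$, the orbit map
\[ n^-(b)\,m(a)\,n(b')\ \longmapsto\ n^-(b)\,\Theta_{aw} \]
is regular over $\Q$ and takes values in a finite-dimensional space.

Since rational points are Zariski dense in $\mathrm{Res}_{F/\Q}G$, finitely many $G(F)$-translates of the big cell cover the group. So $R$ is finite-dimensional. The orbit map of $\Theta_w$ is regular on each of these translates, and the expressions agree on overlaps by density. The translates of the $\Theta_w$ span $R$, so $R$ is algebraic.
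\end{proof}

\section{Proof of the main theorem}

\subsection{The generating series}

\begin{theorem}[Main theorem]\label{thm:main}
Let $g\ge2$ and $l\ge0$.
\begin{enumerate}
\item[(a)] For each $\varphi\in\cS$, the cycles $Z(T,\varphi,w)$, for $T\ge0$ and $w\in W$, span a finite-dimensional subspace of $\CH^{g+l}(\cA^l)_\C$. The series $\Theta(\varphi,w)$ converges absolutely and locally uniformly on $\cH$.
\item[(b)] There are an algebraic representation $R$ of $\mathrm{Res}_{F/\Q}G$, and vectors $r_w\in R$ fixed by all $n(b)$, with the following property. For each $\varphi$ there is a holomorphic function $\mathbf F_\varphi$ on $\cH$, with values in a finite-dimensional subspace of $\Hom(R,\CH^{g+l}(\cA^l)_\C)$, such that
\[ \Theta(\varphi,w)=\langle\mathbf F_\varphi,r_w\rangle\qquad\text{and}\qquad \mathbf F_{\omega(\gamma)\varphi}\,|\,\gamma=\gamma\cdot\mathbf F_\varphi \]
for all $w\in W$ and $\gamma\in G(F)$. In particular, $\Theta(\varphi,w)$ is quasimodular for any congruence subgroup fixing $\varphi$.
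\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Proposition \ref{prop:adm} and Theorem \ref{thm:conv}(b), there are finitely many cycles $Z(T',\varphi',w')$ such that every linear functional killing them kills all the $Z(T,\varphi,w)$. The latter therefore lie in their span. Convergence follows from Theorem \ref{thm:conv}(a).

(b) Let $\mathcal F$ be the space of linear maps $\cS\to\mathcal O(\cH)\otimes\CH^{g+l}(\cA^l)_\C$, with the action
\[ (\gamma f)(\varphi)=f(\omega(\gamma^{-1})\varphi)\,|\,\gamma^{-1}. \]
By (a), we have elements $\Theta_w=\Theta(\cdot,w)\in\mathcal F$. Properties (i) and (ii) of Definition \ref{def:adm} say that $n(b)\Theta_w=\Theta_w$ and $m(a)\Theta_w=\Theta_{aw}$. By absolute convergence we may sum (iii) over $t$, and this shows that $\SL_2(F)$ fixes $\Theta_w$ for $w\in h_0^{\otimes l}$.

Let $R\subset\mathcal F$ be the representation given by Proposition \ref{prop:poly}. Put $r_w=\Theta_w$, and define $\mathbf F_\varphi$ by $\langle\mathbf F_\varphi,r\rangle=r(\varphi)$. Then
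\[ \langle\mathbf F_{\omega(\gamma)\varphi}|\gamma,\ r\rangle=r(\omega(\gamma)\varphi)|\gamma=(\gamma^{-1}r)(\varphi)=\langle\gamma\cdot\mathbf F_\varphi,\ r\rangle . \qedhere \]
\end{proof}

\subsection{Applications}

\begin{corollary}\label{cor:hodge}
Let $g\ge1$, and let $w\in(E^g)^{\otimes l}$ be an arbitrary tensor. Then the classes $c_\cL\cdot Z(T,\varphi,w)$ span a finite-dimensional subspace of $\CH^{g+l+1}(\cA^l)_\C$, and the series $c_\cL\cdot\Theta(\varphi,w)$ converges and is quasimodular.
\end{corollary}

\begin{proof}
We pass to genus $g+1$, and regard $E^g$ as a hyperplane in $E^{g+1}$, so that Theorem \ref{thm:main} applies to $w$. Choose a $K$-invariant Schwartz function $\varphi_0$ on $V(\A_f)$ with $\varphi_0(0)=1$. A vector of norm zero in a totally positive definite space vanishes, so
\[ Z\big(\mathrm{diag}(T,0),\varphi\otimes\varphi_0,w\big)=c_\cL\cdot Z(T,\varphi,w). \]
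This gives finite-dimensionality and convergence.

It also shows that $c_\cL\cdot\Theta(\varphi,w)(Z)$ is the limit of $\Theta(\varphi\otimes\varphi_0,w)(\mathrm{diag}(Z,iy))$ as all $y_\sigma\to\infty$. Taking this limit commutes with the action of the subgroup $\mathrm{SU}(g,g)$. Hence the representation generated by $c_\cL\cdot\Theta_w$ is a subquotient of the restriction of $R$ to that subgroup. It is therefore finite-dimensional and algebraic, and we conclude as in Theorem \ref{thm:main}(b).
\end{proof}

The theorem also applies to graphs of special homomorphisms. Let $s<g$, and let $x\in\Lambda^g$ have totally positive definite span. Over $X_{V_x}$, the vectors $x_1,\dots,x_s$ define a homomorphism $A_0^s\to A$. Multiply the class of its graph by $c_\cL^{\,g-\dim V_x}$, and let $\mathrm{Gr}_s(x)\in\CH(A_0^s\times A)$ be the push-forward. For all other $x$, put $\mathrm{Gr}_s(x)=0$.

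\begin{corollary}
Suppose that $\varphi$ is supported on the closure of $\Lambda^g$. Then the coefficients of the series
\[ \sum_{x\in\Gamma\backslash V^g}\varphi(x)\,\mathrm{Gr}_s(x)\,q^{T(x)} \]
span a finite-dimensional space, and the series is quasimodular.
\end{corollary}

\begin{proof}
Let $\wp$ be the first Chern class of the Poincar\'e bundle, and let $\pi$ denote projection along $A^\vee$. By \cite{DM}, the class of the zero section of $A$ is $\pm\pi_*\exp(\wp)$. Pull this back by the map $(a_1,\dots,a_s,b)\mapsto b-\sum_i x_i(a_i)$. We find that the graph has class
\[ \pm\pi_*\exp\Big(\wp-\sum_{i=1}^s\ell_i(x_i)\Big), \]
where $\ell_i$ is formed using the $i$-th copy of $A_0$.

Expanding the exponential, we write $\mathrm{Gr}_s(x)$ as a finite sum of images of cycles $Z(x,w)$ under linear maps that do not depend on $x$. Each $w$ here is a tensor in the first $s$ basis vectors of $E^g$, and so lies in $W$. Now apply Theorem \ref{thm:main}, and take the direct sum of the resulting representations.
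\end{proof}

\begin{remark}
For $l=0$ we have $\dim W=1$, and the proof of Proposition \ref{prop:poly} shows that $U^-(F)$ acts trivially. The series is then modular, which is Kudla's conjecture for $X$; we claim no novelty for this case, cf.\ \cite{Ra}. For $l>0$, two questions are not settled here. The first is whether the factor $c_\cL$ can be removed from Corollary \ref{cor:hodge}. The second is whether the harmonic part of $\Theta(\varphi,w)$ is modular, rather than only quasimodular, as the cohomological results of \cite{FM} suggest. $\diamond$
\end{remark}

\small
\begin{thebibliography}{YZZ}
\bibitem[Bo]{Bo} A. Borel, \emph{Some finiteness properties of adele groups over number fields}. Publ. Math. IH\'ES \textbf{16} (1963), pp. 5--30.
\bibitem[Bor]{Bor} R. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}. Duke Math. J. \textbf{97} (1999), pp. 219--233.
\bibitem[BR]{BR} J. H. Bruinier and M. Westerholt-Raum, \emph{Kudla's modularity conjecture and formal Fourier--Jacobi series}. Forum Math. Pi \textbf{3} (2015), e7.
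\bibitem[DM]{DM} C. Deninger and J. Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}. J. Reine Angew. Math. \textbf{422} (1991), pp. 201--219.
\bibitem[DP]{DP} T. Du and Z. Peng, \emph{On the central derivatives of $L$-functions and modularity of Heegner cycles}, preprint. (arXiv:2603.15795)
\bibitem[Du]{Du} T. Du, \emph{Modularity of Heegner cycles and arithmetic inner products on Kuga--Sato varieties}, preprint. (arXiv:2611.31153)
\bibitem[FM]{FM} J. Funke and J. Millson, \emph{Cycles with local coefficients for orthogonal groups and vector-valued Siegel modular forms}. Amer. J. Math. \textbf{128} (2006), pp. 899--948.
\bibitem[GSZ]{GSZ} V. Gritsenko, N.-P. Skoruppa and D. Zagier, \emph{Theta blocks}. (arXiv:1907.00188)
\bibitem[KM]{KM} S. Kudla and J. Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}. Publ. Math. IH\'ES \textbf{71} (1990), pp. 121--172.
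\bibitem[Ku]{Ku} S. Kudla, \emph{Algebraic cycles on Shimura varieties of orthogonal type}. Duke Math. J. \textbf{86} (1997), pp. 39--78.
\bibitem[Liu]{Liu} Y. Liu, \emph{Arithmetic theta lifting and $L$-derivatives for unitary groups, I}. Algebra Number Theory \textbf{5} (2011), pp. 849--921.
\bibitem[Mo]{Mo} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}. Amer. J. Math. \textbf{88} (1966), pp. 154--178.
\bibitem[Po]{Po} A. Pollack, \emph{Automatic convergence for Siegel modular forms}, preprint (2024).
\bibitem[Ra]{Ra} M. Raum, \emph{The geometric unitary Kudla conjecture}, preprint (2026).
\bibitem[Xia]{Xia} J. Xia, \emph{Some cases of Kudla's modularity conjecture for unitary Shimura varieties}. Forum Math. Sigma \textbf{10} (2022).
\bibitem[YZZ]{YZZ} X. Yuan, S.-W. Zhang and W. Zhang, \emph{The Gross--Kohnen--Zagier theorem over totally real fields}. Compos. Math. \textbf{145} (2009), pp. 1147--1162.
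\bibitem[Zh]{Zh} W. Zhang, \emph{Modularity of generating functions of special cycles on Shimura varieties}. Ph.\ D.\ thesis, Columbia University (2009).
\end{thebibliography}
\end{document}
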